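\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Short Proofs for CNFs and DNFs with Exactly $k$ Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reductions from weighted to unweighted model counting rely on small formulas
whose number of solutions is prescribed. This leads to the question:
\emph{how few terms (or clauses) can a DNF (or CNF) with exactly $k$ solutions
have?} Chandran, Gajjala and Meel showed that $20\sqrt{\log k}\log\log k$
terms suffice, and bounded the answer from both sides by the number of blocks
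of ones in the binary expansion of $k$.

We give a short, self-contained proof of their theorem, with the first bound
improved to $4\sqrt{\log k}$. The formula is monotone and is built from
intervals of integers. The analysis needs only the identity
$|X\cup Y|=|X|+|Y|-|X\cap Y|$, read modulo a power of two. A variant of the
argument gives $O((\log\log k)^2)$ terms, which is within a square of the
worst-case lower bound.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Model counting asks for the number of satisfying assignments, or
\emph{solutions}, of a Boolean formula. It is \#P-complete both for a CNF (an
AND of clauses) and for a DNF (an OR of terms)~\cite{Valiant}. In the weighted
version the assignments carry weights. Chakraborty, Fried, Meel and
Vardi~\cite{CFMV} reduced this version to the unweighted one by simulating
each weight with a formula that has a suitable number $k$ of solutions. Their
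formulas have $O(\log k)$ terms or clauses. Chandran, Gajjala and
Meel~\cite{CGM} asked how far this can be lowered, and introduced the two
parameters below.

\begin{definition}
For $k\ge1$, let $\beta(k)$ be the least $t\ge1$ such that some DNF with $t$
terms, or some CNF with $t$ clauses, has exactly $k$ solutions. Solutions are
counted over a specified finite set of variables, not all of which need occur
in the formula.
\end{definition}

\begin{definition}
A \emph{block} of an integer $k\ge0$ is a maximal run of ones in its binary
expansion. The \emph{block count} $bl(k)$ is the number of blocks.
\end{definition}

Logarithms are to base $2$. The main theorem of~\cite{CGM} states that for
every $k\ge3$,
\begin{equation}\label{eq:cgm}
\log(bl(k)+1)\le\beta(k)\le
\min\bigl\{20\sqrt{\log k}\,\log\log k,\ bl(k)+1\bigr\}.
\end{equation}
The upper bound is obtained there with \emph{monotone} DNFs, in which no
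variable is negated. We prove the following statement.

\begin{theorem}[Main Result]\label{thm:main}
For every $k\ge2$,
\[
\log(bl(k)+1)\le\beta(k)\le\min\bigl\{4\sqrt{\log k},\ bl(k)+1\bigr\},
\]
and the upper bound holds even for monotone DNFs.
\end{theorem}

For $k\ge3$ we have $\log k>\sqrt2$, so $20\log\log k>10$. Hence
Theorem~\ref{thm:main} implies~\eqref{eq:cgm}.

The difficult part of~\eqref{eq:cgm} is the square-root bound, and the closest
earlier argument is the one in~\cite{CGM}. From that paper we take the
translation into ideals of sets, the splitting and lifting lemmas, and the
idea of storing $q^2$ binary digits in the pairwise intersections of two
families of $q$ sets. Our proofs of the two block count bounds are also
condensed versions of theirs. We reprove everything that we use.

The difference lies in how the digits are stored. In~\cite{CGM} the size of
the ideal is computed exactly, by inclusion-exclusion over all $2q$ sets. The
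unwanted terms are then cancelled by two more ideals, one of which causes the
factor $\log\log k$. This handles about a third of the digits of $k$, so an
induction and a separate estimate for $\log k\le30000$ are needed to finish.
We never compute the size of our ideal. We only observe that giving one new
element to two large sets $A,B$ changes it by $-2^{|A\cap B|}$ modulo a large
power of two. All but $O(\sqrt{\log k})$ digits can be set in this way, so
there are no error terms to cancel and no induction on $k$.

Giving the new element to more than two sets leads to a much smaller bound.
This result is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:loglog}
For every $k\ge2$, some monotone DNF with at most $4(\log\log k)^2+4$ terms
has exactly $k$ solutions.
\end{theorem}

\paragraph*{Organization:} Section~\ref{sec:ideals} passes from formulas to
ideals. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper
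bounds of Theorem~\ref{thm:main}. Section~\ref{sec:loglog} proves
Theorem~\ref{thm:loglog}, and Section~\ref{sec:conclusion} discusses what
remains.

\section{Connection to Ideals of Set Systems}\label{sec:ideals}

\subsection{Notation and Problem Definition}

We write $2^S$ for the power set of $S$, $[a,b]$ for the set of integers $x$
with $a\le x\le b$, and $[b]$ for $[1,b]$. The binary digit of value $2^a$ is
said to be in position $a$. A \emph{new} element is one that has not been used
so far in a construction.

\begin{definition}
The \emph{ideal} with \emph{generators} $S_1,\dots,S_t$, which are finite
sets, is $2^{S_1}\cup\dots\cup2^{S_t}$. For $k\ge1$, let $\alpha(k)$ be the
least number of generators of an ideal of size $k$.
\end{definition}

\subsection{From Ideals to Monotone DNFs}

\begin{observation}\label{obs:dnf}
Some monotone DNF with $\alpha(k)$ terms has exactly $k$ solutions. In
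particular, $\beta(k)\le\alpha(k)$.
\end{observation}

\begin{proof}
Let $S_1,\dots,S_t$ generate an ideal of size $k$, and let $U$ be a finite set
properly containing each of them. Take a variable $x_u$ for each $u\in U$. An
assignment satisfies $\bigvee_{i=1}^t\bigwedge_{u\in U\setminus S_i}x_u$
precisely when $\{u: x_u\text{ is false}\}$ is contained in some $S_i$.
\end{proof}

\section{Proof of Lower Bound}\label{sec:lower}

\begin{observation}\label{obs:blocks}
If two nonnegative integers differ by a power of two, their block counts
differ by at most one.
\end{observation}

\begin{proof}
Pad the binary expansion with zeros on both sides. The number of adjacent
pairs of unequal digits is then twice the block count. Adding $2^a$ flips one
interval of digits, from position $a$ up to the first zero at or above it.
Only the two pairs that straddle the ends of this interval can change between
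equal and unequal.
\end{proof}

The argument of~\cite{CGM} for the next lemma is written for DNFs. We treat
both normal forms together.

\begin{lemma}\label{lem:lower}
For every $k\ge1$, $\log(bl(k)+1)\le\beta(k)$.
\end{lemma}

\begin{proof}
Take a formula on $N$ variables with $k$ solutions and $t=\beta(k)$ terms or
clauses. Let $Q_i$ be the set of assignments that satisfy the $i$th term, or
that falsify the $i$th clause. Then $k=|\bigcup_iQ_i|$ for a DNF, and
$k=2^N-|\bigcup_iQ_i|$ for a CNF. Put $k_0=|Q_1|$ or $k_0=2^N-|Q_1|$
accordingly.

Any intersection of the $Q_i$ is empty or is described by fixing some
variables, so its size is zero or a power of two. Thus $bl(k_0)\le1$, and by
inclusion-exclusion $k$ is obtained from $k_0$ by adding or subtracting at
most $2^t-2$ powers of two. Perform the additions first, so that no
intermediate value is negative. Observation~\ref{obs:blocks} gives
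$bl(k)\le2^t-1$.
\end{proof}

\section{Proof of Upper Bound}\label{sec:upper}

By Observation~\ref{obs:dnf}, it suffices to bound $\alpha(k)$.

\subsection{Splitting and the Block Count Bound}

\begin{lemma}[Splitting lemma]\label{lem:split}
For $s,d\ge1$, $\alpha(s+d-1)\le\alpha(s)+\alpha(d)$.
\end{lemma}

\begin{proof}
Place ideals of sizes $s$ and $d$ on disjoint ground sets. Their only common
member is $\emptyset$, so their union has size $s+d-1$.
\end{proof}

\begin{lemma}\label{lem:block}
For every $k\ge1$, $\alpha(k)\le bl(k)+1$.
\end{lemma}

\begin{proof}
Let $2^n\le k<2^{n+1}$, and start with the generator $[n]$. The remainder
$k-2^n$ has at most $bl(k)$ blocks. For each of them, say in positions
$a,\dots,a+\ell-1$, add a generator $[a]\cup L$, where $L$ consists of $\ell$
new elements. Since $[a]\subseteq[n]$, the ideal gains exactly the subsets of
$[a]\cup L$ that meet $L$. Their number is $2^{a+\ell}-2^a$, the value of the
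block.
\end{proof}

\subsection{The Square-Root Bound}

The next theorem says that $2q$ generators can set the lowest $q^2$ digits of
the size, while keeping the total number of digits at $q^2+O(q)$. We first
deduce the main result from it, and prove it in Section~\ref{sec:residue}.

\begin{theorem}\label{thm:residue}
Let $q\ge1$ and $M=q^2$. For every integer $c$ there are $2q$ sets, each with
at most $M+q$ elements, that generate an ideal of size congruent to $c$ modulo
$2^M$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given Lemmas~\ref{lem:lower} and~\ref{lem:block}, it remains to show that
$\alpha(k)\le4\sqrt{\log k}$. Choose the integer $q\ge0$ with
$(q+1)^2\le\log k<(q+2)^2$. We show that $\alpha(k)\le4q+3$, which is enough.
If $q=0$, then $k<16$ has at most two blocks, and Lemma~\ref{lem:block}
applies.

If $q\ge1$, Theorem~\ref{thm:residue} gives an ideal with $2q$ generators
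whose size $s$ satisfies
\[
s\equiv k+1\pmod{2^{q^2}},\qquad
1\le s\le2q\cdot2^{q^2+q}\le2^{q^2+2q}<k.
\]
So $d=k+1-s$ is a positive multiple of $2^{q^2}$, and
$d\le k<2^{q^2+4q+4}$. The ones of $d$ therefore lie in $4q+4$ consecutive
positions, and $bl(d)\le2q+2$. By Lemmas~\ref{lem:split} and~\ref{lem:block},
\[
\alpha(k)\le\alpha(s)+\alpha(d)\le2q+(2q+3).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:residue}}\label{sec:residue}

For $i,j\in[0,q-1]$, start with the intervals
\[
A_i=[i-M+1,\ i],\qquad B_j=[1-jq,\ M-jq].
\]
Each has $M$ elements. Since $jq+i<M$, we have $A_i\cap B_j=[1-jq,\ i]$, so
\[
|A_i\cap B_j|=jq+i.
\]
These numbers run through $0,1,\dots,M-1$. Hence, if the $2q$ intervals
generate an ideal of size $s_0$, binary expansion gives a set $E$ of pairs
with
\[
s_0-c\equiv\sum_{(i,j)\in E}2^{jq+i}\pmod{2^M}.
\]

For each $(i,j)\in E$ in turn, \emph{insert one new element $z$ into both
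$A_i$ and $B_j$}. Consider the sets just before this step. They have at least
$M$ elements each. Their intersection still has size $jq+i$, because every
earlier element went to a different pair. The step adds to the ideal exactly
the sets $C\cup\{z\}$ with $C\in2^{A_i}\cup2^{B_j}$, and the number of these is
\[
2^{|A_i|}+2^{|B_j|}-2^{|A_i\cap B_j|}\equiv-2^{jq+i}\pmod{2^M}.
\]
After all the steps, the size of the ideal is therefore congruent to
$s_0-(s_0-c)=c$. Each generator belongs to $q$ pairs, so it has gained at most
$q$ elements.\qed

\begin{remark}
The offsets $i$ and $jq$ come from the classical way of representing about
$q^2$ consecutive integers as differences of $2q$ marks on a ruler;
see~\cite{Leech} for that problem.
\end{remark}

\section{A Stronger Upper Bound}\label{sec:loglog}

The proof of Theorem~\ref{thm:main} is now complete. For
Theorem~\ref{thm:loglog}, we let each digit be controlled by $r$ generators
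instead of two, so that $2r$ generators control $2^r$ digits.

\begin{lemma}[Lifting lemma]\label{lem:lift}
For every $k\ge1$, $\alpha(2k)\le\alpha(k)$.
\end{lemma}

\begin{proof}
Inserting one new element into all the generators doubles the size of an
ideal.
\end{proof}

\begin{lemma}\label{lem:teams}
Let $r\ge1$ and $M=2^r$. For every integer $c$ there is an ideal with $2r$
generators whose size is at most $2^{3M}$ and is congruent to $c$ modulo
$2^M$.
\end{lemma}

\begin{proof}
Let $U$ be the disjoint union of sets $X_\ell$ of size $2^\ell$ and singletons
$\{w_\ell\}$, for $\ell\in[0,r-1]$. Start with the generators
\[
G_{\ell,1}=U\setminus\{w_\ell\},\qquad
G_{\ell,0}=U\setminus(X_\ell\cup\{w_\ell\}).
\]
For $e\in[0,M-1]$ with binary digits $e_0,\dots,e_{r-1}$, call the $r$
generators $G_{\ell,e_\ell}$ the \emph{team} of $e$. It has two properties.
\begin{enumerate}
\item[(a)] The intersection of the whole team has exactly $e$ elements, since
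it is the union of the $X_\ell$ with $e_\ell=1$.
\item[(b)] The intersection of a nonempty proper part of the team has more
than $e$ elements, since it also contains $w_\ell$ for each omitted $\ell$.
\end{enumerate}
Both properties survive the insertion of a new element into the members of a
different team: sets only grow, and some member of the team of $e$ does not
receive the element.

Now process $e=0,1,\dots,M-1$ in order. When we reach $e$, the size of the
ideal will be congruent to $c$ modulo $2^e$. If it is not congruent to $c$
modulo $2^{e+1}$, insert one new element into all members of the team of $e$.
The ideal grows by the size of the ideal that this team generated before the
insertion. By inclusion-exclusion, (a) and (b), this increase is an odd
multiple of $2^e$. In either case the size is now congruent to $c$ modulo
$2^{e+1}$.

At the end we have used at most $|U|+M=2M+r-1\le3M$ elements, so the size is
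at most $2^{3M}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
Put $\lambda=\log\log k$. We show $\alpha(k)\le4\lambda^2+4$ by induction on
$k$. If $k<64$, then $bl(k)\le3$ and Lemma~\ref{lem:block} applies. Otherwise
choose $M=2^r$ with $r\ge1$ and $3M\le\log k<6M$. Note that $r\le\lambda-1$.

Lemma~\ref{lem:teams} gives an ideal with $2r$ generators and size $s\le k$,
where $s\equiv k+1\pmod{2^M}$. Write $k+1-s=2^Mk'$, so that
$1\le k'\le k/2^M$. Splitting and lifting give $\alpha(k)\le2r+\alpha(k')$. If
$k'=1$, this is $2r+1\le4\lambda^2+4$. If $k'\ge2$, then
$\log k'\le\frac56\log k$, so $0\le\log\log k'\le\lambda-\frac14$ because
$(6/5)^4>2$. By induction,
\[
\alpha(k)\le2(\lambda-1)+4\bigl(\lambda-\tfrac14\bigr)^2+4<4\lambda^2+4.
\qedhere
\]
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

Controlling the number of solutions only modulo a power of two gives a short
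proof of the theorem of Chandran, Gajjala and Meel, with better bounds. The
number $(4^b-1)/3$ has $b$ blocks, so Lemma~\ref{lem:lower} and
Theorem~\ref{thm:loglog} together show that
\[
\Omega(\log\log K)\le\max_{k\le K}\beta(k)\le O\bigl((\log\log K)^2\bigr).
\]
We leave open the exact order of this maximum.

It is conjectured in~\cite{CGM} that $\beta(k)$ is at most a polynomial in
$\log(bl(k)+1)$. For any fixed $\varepsilon>0$, Theorem~\ref{thm:loglog} gives
a quadratic bound of this kind for all $k$ with
$bl(k)\ge(\log k)^{\varepsilon}$. It does not decide the conjecture for numbers
with few, widely spaced blocks.

\end{document}
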